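\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[onehalfspacing]{setspace}
\usepackage{enumerate}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{alemma}{Lemma}[section]
\newcommand{\Prob}{\operatorname{Prob}}

\title{A Short Proof of Existence and Uniqueness\\
in the Multiple-Player War of Attrition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent \citet{li} proved that a war of attrition over a public good, fought by any number of asymmetric and privately informed players, has an essentially unique equilibrium. This paper gives a short, elementary proof. In equilibrium, the cumulative hazard that each player faces is concave in time. This reduces the game to one equation per player, valid whether or not he has started to provide. The equations have at most one solution because a quadratic form in the difference of two solutions can only fall, and a solution is obtained as a limit of Lipschitz differential equations. The proof uses no linearization, no stable manifold theorem and no induction over players or stages. It also applies to value distributions without densities.
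\end{abstract}

\section{Introduction}

When any member of a group can supply a public good, each would like another to pay for it, and the result is delay. To say who gives in and when, a model of this delay needs a unique equilibrium. Wars of attrition often have many.

\citet[Theorem~1]{li} shows that the equilibrium exists and is essentially unique when values are private and every player may be \emph{stubborn}, that is, may value the good below his cost. The number of players is arbitrary, and they may differ in costs, discount rates and value distributions. His proof has three parts. A twelve-step argument, which includes an induction on the number of players, shows that equilibrium strategies are regular and solve a system of differential equations that changes whenever a new player starts to provide. The stable manifold theorem then selects the solution of the last system. A second induction recovers the earlier stages one at a time.

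This paper asks whether the theorem can be proved without tracking the stages. I show that it can, by working with the cumulative hazard $z_i$ of the time at which player $i$'s opponents first provide.

First, every $z_i$ is concave in equilibrium. Optimality bounds $z_i$ from above by a tangent line wherever player $i$ provides. At any other time, $z_i$ is locally an average of the functions $z_j$ of those who do provide, up to a factor and a constant, so it inherits their bounds. Given concavity, each type simply waits until the slope of $z_i$ falls to his indifference level. The equilibrium conditions become one equation per player (Lemma~\ref{characterization}), with no reference to who is active.

Second, these equations have exactly one solution (Lemma~\ref{one path}). If $\delta_i$ is the difference between player $i$'s own cumulative hazards in two solutions, then $(\sum_i\delta_i)^2-\sum_i\delta_i^2$ falls over time and tends to zero. After a suitable shift of time it also starts at or below zero, which forces the solutions to coincide. For existence, I tilt the equations slightly, solve them backward, and pass to the limit.

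Together, the two lemmas give Li's theorem (Theorem~\ref{main}) under weaker assumptions, since the value distributions need only be continuous. Beyond calculus, the proof uses Gronwall's inequality, the Picard--Lindel\"of theorem and Helly's selection theorem. Under Li's assumptions, his description of equilibrium play follows afterwards in a few lines (Corollary~\ref{stages}).

\emph{Outline.} Section~\ref{model} sets up the game. Section~\ref{analysis} states the results and explains them. Section~\ref{discussion} discusses earlier work and the sources of the ideas. Appendix~\ref{preliminaries} proves two elementary facts, and Appendix~\ref{proofs} proves the results.

\section{Model}\label{model}

\paragraph{Players and information.}
There are $N\geq2$ players. Player $i$ has a commonly known cost $c_i>0$ and discount rate $r_i>0$, and he privately observes his value, or \emph{type}, $v_i\in[\underline v_i,\overline v_i]$, a bounded interval. Values are independent. I assume that the distribution function $F_i:\mathbb R\to[0,1]$ of $v_i$ is continuous and that
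\[
0<F_i(c_i)<1 .
\]
This covers the model of \citet{li}, in which $\underline v_i<c_i<\overline v_i$ and $F_i$ has a continuous density $f_i$ that is bounded away from zero on $[\underline v_i,\overline v_i]$.

\paragraph{Game and payoffs.}
A strategy is a Borel function $T_i:[\underline v_i,\overline v_i]\to[0,\infty]$ that assigns a stopping time to each type. At time $t_m:=\min_jT_j(v_j)$, the good is provided and everyone receives his value. Each player who stops at $t_m$ pays his own cost divided by the number of such players. With $T_{-i}:=\min_{j\neq i}T_j(v_j)$ and $e^{-\infty}:=0$, type $v$ of player $i$ obtains from stopping at $t$ the expected payoff
\begin{equation}\label{payoff}
R_i(t|v)=v\,E\big[e^{-r_i\min\{T_{-i},t\}}\big]-c_i\rho_i(t)-c_i\theta_i(t),
\end{equation}
where
\[
\rho_i(t):=e^{-r_it}\Prob(T_{-i}>t),\qquad
\theta_i(t):=e^{-r_it}E\bigg[\frac{\mathbf 1\{T_{-i}=t\}}{1+\#\{j\neq i:T_j(v_j)=t\}}\bigg].
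\]
The term $\theta_i$ accounts for ties. It is positive exactly when $t<\infty$ and $\Prob(T_{-i}=t)>0$.

\paragraph{Equilibrium.}
A \emph{best reply} of type $v$ is a maximizer of $R_i(\cdot|v)$ on $[0,\infty]$. A profile is an \emph{equilibrium} if $F_i$-almost every type of every player $i$ plays a best reply. The equilibrium is \emph{essentially unique} if any two equilibria agree for almost every type of every player.

\paragraph{Hazards and indifference levels.}
The \emph{cumulative hazards} of player $i$, of all players, and of $i$'s opponents are
\[
y_i(t):=-\ln\Prob(T_i(v_i)>t),\qquad Y:=\sum_jy_j,\qquad z_i:=Y-y_i=\sum_{j\neq i}y_j .
\]
They are nondecreasing and right-continuous, and $\rho_i(t)=e^{-r_it-z_i(t)}$. I use $Y$ and $z_i$ for these sums whenever $y$ is a function with values in $\mathbb R^N$. Note that $z$ determines $y$ linearly, because $\sum_jz_j=(N-1)Y$. Primes denote right derivatives.

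The \emph{indifference level} of type $v$ is $W_i(v):=r_i(v-c_i)/c_i$. He gains from waiting while his opponents' hazard rate $z_i'$ exceeds it. Let $\overline W:=\max_iW_i(\overline v_i)>0$, and for $w\in\mathbb R$ let
\[
g_i(w):=-\ln\Prob\big(W_i(v_i)\leq\max\{w,0\}\big).
\]
The function $g_i$ is continuous and nonincreasing. It vanishes for $w\geq\overline W$, and its largest value is $b_i:=g_i(0)=-\ln F_i(c_i)\in(0,\infty)$.

\section{Equilibrium Analysis}\label{analysis}

Section~\ref{sec characterization} reduces the game to a system of equations. Section~\ref{sec existence} shows that the system has exactly one solution. Section~\ref{sec stages} reads the stages of the war off this solution.

\subsection{Characterization}\label{sec characterization}

Call a continuous function $y:[0,\infty)\to[0,\infty)^N$ a \emph{hazard path} if
\begin{enumerate}[(a)]
\item every $z_i$ is nondecreasing and concave;
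\item $y_i(t)=g_i(z_i'(t))$ for every $i$ and every $t>0$;
\item $\min_iz_i(0)=0$, that is, at most one player has $y_i(0)>0$.
\end{enumerate}
Whenever $y$ satisfies (a), define the strategies
\[
T_i^y(v):=\sup\{t>0:z_i'(t)>W_i(v)\},\qquad\text{with }\sup\emptyset:=0 .
\]
They are nonincreasing in $v$, hence Borel. Since $z_i'$ is nonincreasing and right-continuous, for $t>0$ we have $T_i^y(v)>t$ if and only if $W_i(v)<z_i'(t)$. As $z_i'\geq0$ and $F_i$ is continuous,
\begin{equation}\label{induced}
-\ln\Prob\big(T_i^y(v_i)>t\big)=g_i(z_i'(t)),\qquad t>0 .
\end{equation}
Condition (b) therefore says that these strategies reproduce $y$.

\begin{Lemma}\label{characterization}
A profile $(T_i)$ is an equilibrium if and only if there is a hazard path $y$ such that $T_i=T_i^y$ holds $F_i$-almost everywhere for every $i$.
\end{Lemma}

\emph{Proof}. See Appendix~\ref{proof characterization}.
\medskip

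Condition (b) covers active and inactive players alike. A player whose opponents provide faster than the indifference level of his highest type has $g_i(z_i')=0$, so he has not yet begun to provide.

The substance of the lemma is concavity. If $S$ is the set of players who provide near a given time, then near that time $\sum_{j\in S}z_j$ equals $(|S|-1)Y$ plus a constant. Each $z_j$ with $j\in S$ lies below a tangent line there, because some type of player $j$ wants to stop neither earlier nor later. The same is then true of $Y$, and so of $z_i$ for each $i\notin S$. This argument looks at one instant at a time, so it does not matter how $S$ varies.

\subsection{Existence and Uniqueness}\label{sec existence}

\begin{Lemma}\label{one path}
There is exactly one hazard path.
\end{Lemma}

\emph{Proof}. See Appendix~\ref{proof one path}.
\medskip

To see why there is at most one, let $\delta$ be the difference between two paths, and let
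\begin{equation}\label{form}
q:=\Big(\sum_i\delta_i\Big)^2-\sum_i\delta_i^2=\sum_i\delta_i\sum_{j\neq i}\delta_j .
\end{equation}
Then $q'=2\sum_i\delta_i\sum_{j\neq i}\delta_j'$. Every term of the outer sum is nonpositive by (b): a player has provided more on the path on which his opponents provide more slowly. In the long run only stubborn types remain, so $q\to0$, and hence $q\geq0$ throughout. The same holds if one path is shifted in time. But a shift can equate the two totals $Y$ at time $0$, and then $q(0)=-\sum_i\delta_i(0)^2$. This leaves no room for the paths to differ.

For existence, the only obstacle to treating (b) as an ordinary differential equation is that $g_i$ is not invertible. Replacing $g_i(w)$ by $g_i(w)-\varepsilon w$ removes the obstacle, and the solutions have a limit along a sequence $\varepsilon\to0$.

\begin{Theorem}\label{main}
The game has an equilibrium, and this equilibrium is essentially unique.
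\end{Theorem}

\emph{Proof}. Let $y$ be the only hazard path (Lemma~\ref{one path}). By Lemma~\ref{characterization}, the equilibria are exactly the profiles that agree almost everywhere with $(T_i^y)$.\qed

\subsection{The Stratified Pattern}\label{sec stages}

The proof of Theorem~\ref{main} does not use the description of play in \citet[Lemma~1]{li}, but it yields that description. Under his assumptions, let $\Phi_i(t):=F_i^{-1}(e^{-y_i(t)})\in[c_i,\overline v_i]$ be player $i$'s \emph{current type}, and let $d_i:=\inf\{t:y_i(t)>0\}$ be his \emph{activation time}. Let $A(t):=\{i:d_i\leq t\}$ and $M(t):=|A(t)|$.

\begin{Corollary}\label{stages}
Suppose that every $F_i$ has a continuous density $f_i$ that is bounded away from zero on $[\underline v_i,\overline v_i]$. Then, in the equilibrium $(T_i^y)$:
\begin{enumerate}[(i)]
\item Each $\Phi_i$ is continuous, equals $\overline v_i$ before $d_i$, and from $d_i$ on decreases strictly to the limit $c_i$. A type $v<\overline v_i$ stops at the first time at which $\Phi_i\leq v$, and never stops if there is no such time.
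\item At least two players have $d_i=0$. At most one stops at time $0$ with positive probability, and none does so at any given positive finite time.
\item If $t>0$ is not an activation time and $i\in A(t)$, then $\Phi_i$ is differentiable at $t$, and
\[
\Phi_i'=\frac{F_i(\Phi_i)}{f_i(\Phi_i)}\Big[W_i(\Phi_i)-\frac1{M(t)-1}\sum_{j\in A(t)}W_j(\Phi_j)\Big].
\]
\end{enumerate}
\end{Corollary}

\emph{Proof}. See Appendix~\ref{proof stages}.

\section{Discussion}\label{discussion}

\subsection{Related Literature}

The closest work is \citet{li}. The model and the theorem are his, and I know of no other proof of the theorem. I invoke none of his results, but I reuse several of his ideas: the logarithmic coordinates, the decomposition (\ref{payoff}), the arguments about stubborn types and atoms (Steps~1 and~3 of Appendix~\ref{proof characterization}), the summation of incentive conditions over the players who provide, and the observation that positive hazard rates stay positive backward in time. The direct proof of concavity replaces his analysis of Lipschitz continuity, monotonicity and gaps. The form (\ref{form}) and the $\varepsilon$-approximation replace his saddle path and his backward induction. I do not revisit his comparative statics or his welfare results.

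The symmetric game goes back to \citet{bliss}. With two players, \citet{ft} and \citet{ps} obtain uniqueness from types who never concede. With $N$ players and two types each, \citet{kambe} finds a unique equilibrium with a nonincreasing rate of provision and with players who enter late. \citet{ks} find late entry in a three-player reputational bargaining game. In these last two papers concessions end at a finite date, whereas here they go on forever.

\subsection{Sources of the Method}

Proving uniqueness by showing that a product of differences of two solutions is monotone is a classical device. \citet{rockafellar} uses it for saddle paths of concave-convex Hamiltonian systems, and \citet{ll} use it for mean field games. For $N=2$, the form (\ref{form}) is $2\delta_1\delta_2$, a product of this kind. For general $N$, it has one positive and $N-1$ negative directions. \citet{li}, following \citet{fg}, uses the same count to classify the linearized dynamics. Here the form is applied to the nonlinear equations on the whole time axis, including the periods in which some players are inactive.

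The approximation in the existence proof is the Yosida regularization of a monotone graph; see \citet{brezis}. Lemma~\ref{cap} is an elementary relative of the tests for convexity by touching functions in the theory of viscosity solutions; see \citet{all}.

\appendix
\section{Preliminaries}\label{preliminaries}

Fix any strategy profile. For type $v$ of player $i$ and $t\in[0,\infty]$, define the \emph{loss}
\[
L_i(t|v):=\rho_i(t)+\kappa\int_0^t\rho_i(s)\,ds,\qquad\text{where }\kappa:=r_iv/c_i=r_i+W_i(v).
\]

\begin{alemma}[Best replies]\label{best}
\leavevmode
\begin{enumerate}[(i)]
\item A time $t$ is a best reply of type $v$ if and only if it minimizes $L_i(\cdot|v)$ and $\theta_i(t)=0$.
\item If $y$ is finite and continuous and satisfies (a), then $T_i^y(v)$ minimizes $L_i(\cdot|v)$. For all but countably many $v$, it is the only minimizer.
\end{enumerate}
\end{alemma}

\begin{proof}
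(i) Since $E[e^{-r_i\min\{T_{-i},t\}}]=1-r_i\int_0^t\rho_i$, (\ref{payoff}) reads $R_i=v-c_i(L_i+\theta_i)$. The loss is right-continuous in $t$, and $\theta_i\geq0$ vanishes at $\infty$ and outside a countable set. So $L_i+\theta_i$ and $L_i$ have the same infimum, which gives (i).

(ii) A continuous concave function is absolutely continuous on compact intervals. Hence so is $L_i(\cdot|v)$, and its derivative is $\rho_i\,(W_i(v)-z_i')$. This is negative before $T_i^y(v)$ and nonnegative after it. Moreover, it is positive after $T_i^y(v)$ unless $z_i'=W_i(v)$ on a nondegenerate interval, which happens for at most countably many $v$. As $L_i(\cdot|v)$ is also continuous at $\infty$, (ii) follows.
\end{proof}

Say that a function $u$ is \emph{capped} at $t>0$ if there is a number $p$ such that
\begin{equation}\label{capped}
\begin{aligned}
u(s)&\leq u(t)+p(s-t)&&\text{for all }s<t\text{ close to }t,\\
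u(s)&\leq u(t)+p(s-t)+o(s-t)&&\text{as }s\downarrow t.
\end{aligned}
\end{equation}
This property is local. It is preserved under sums, under multiplication by positive constants, and under the addition of affine functions.

\begin{alemma}[Concavity]\label{cap}
A continuous function $u:[0,\infty)\to\mathbb R$ that is capped at every $t>0$ is concave.
\end{alemma}

\begin{proof}
Otherwise, after subtracting an affine function, $u$ vanishes at both ends of some interval and is negative somewhere inside. Let $t$ be its earliest minimizer on that interval. Just before $t$ we have $u(s)>u(t)$, so the first line of (\ref{capped}) gives $p<0$. Just after $t$ we have $u(s)\geq u(t)$, so the second line gives $p\geq0$, a contradiction.
\end{proof}

\section{Proofs for Section~\texorpdfstring{\ref{analysis}}{3}}\label{proofs}

\subsection{Proof of Lemma~\texorpdfstring{\ref{characterization}}{1}}\label{proof characterization}

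\begin{proof}
I begin with necessity. Fix an equilibrium, with cumulative hazards $y$. Say that a player \emph{provides in} a set of finite times if his stopping time lies in it with positive probability.

\emph{Step 1 (stubborn types never stop).} Let $v<c_i$, so that $\kappa<r_i$, and let $t<\infty$. If $\rho_i(t)>0$, then $\int_t^\infty\rho_i\leq\rho_i(t)/r_i$ gives
\[
L_i(t|v)-L_i(\infty|v)=\rho_i(t)-\kappa\int_t^\infty\rho_i>0 .
\]
If $\Prob(t_m\geq t)>0$, then $\rho_i(t)>0$ or $\theta_i(t)>0$, and in either case $t$ is not a best reply of type $v$, by Lemma~\ref{best}(i).

Let $\tau$ be the essential supremum of $t_m$. By the above, almost no type below cost stops before $\tau$, so $\Prob(t_m\geq\tau)\geq\prod_jF_j(c_j)>0$. If $\tau$ were finite, almost no such type would stop at $\tau$ either, and $\Prob(t_m>\tau)$ would be positive, which is absurd. Hence $\tau=\infty$. So almost every type that stops at a finite time has $v>c_i$, and $y_i\leq b_i$.

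\emph{Step 2 (optimality caps $z_i$).} Let $v\geq c_i$, and let $t\in(0,\infty)$ minimize $L_i(\cdot|v)$. Then
\begin{equation}\label{optimal}
\rho_i(s)\geq\rho_i(t)+\kappa\int_s^t\rho_i\qquad\text{for every }s\geq0 .
\end{equation}
For $s<t$, substituting (\ref{optimal}) into itself repeatedly gives $\rho_i(s)\geq\rho_i(t)e^{\kappa(t-s)}$. For $s>t$, (\ref{optimal}) gives $\rho_i(s)\geq\rho_i(t)(1-\kappa(s-t))$, because $\rho_i$ is nonincreasing. Taking logarithms,
\begin{equation}\label{tangent}
\begin{aligned}
z_i(s)&\leq z_i(t)+W_i(v)(s-t)&&\text{for all }s<t,\\
z_i(s)&\leq z_i(t)+W_i(v)(s-t)+o(s-t)&&\text{as }s\downarrow t.
\end{aligned}
\end{equation}
Thus $z_i$ is capped at $t$. If $v>c_i$, the first line also shows that $z_i(s)<z_i(t)$ for all $s<t$. With Step~1, this yields:
\begin{equation}\tag{$*$}
\text{if a player provides in a bounded interval }(s,s']\subset(0,\infty)\text{, so does an opponent.}
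\end{equation}

\emph{Step 3 (atoms).} Suppose that player $j$ stops at some $t<\infty$ with positive probability, and let $i\neq j$. By Step~1, $\Prob(T_{-i}=t)>0$, so $t$ is not a best reply for any type of player $i$. For $t=0$, this proves (c). If $t>0$, then $\rho_i$ drops at $t$ by some $\Delta>0$, and for every type $v$ and every $s<t$,
\[
L_i(s|v)-L_i(t|v)\geq\Delta-(r_i+\overline W)(t-s).
\]
The right side is positive for $s$ near $t$. So there is an interval $(s,t]$ in which no opponent of $j$ provides, contrary to $(*)$. Hence $y$ is continuous on $[0,\infty)$.

\emph{Step 4 (concavity).} Fix $t>0$, and let $S$ be the set of players who provide in every neighborhood of $t$. The other players' $y_j$ are constant near $t$. I claim that every $z_i$ is capped at $t$.

If $i\in S$, there are types $v_n\in(c_i,\overline v_i]$ with best replies $t_n\to t$. Along a subsequence, $v_n\to v\geq c_i$. For every $s$, we have $L_i(t_n|v_n)\leq L_i(s|v_n)$, and Step~3 lets us pass to the limit. So $t$ minimizes $L_i(\cdot|v)$, and Step~2 proves the claim.

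Let $i\notin S$. If $S$ is empty, $z_i$ is constant near $t$. Otherwise $|S|\geq2$ by $(*)$. Near $t$, we have $z_i=Y+\text{const}$ and $\sum_{j\in S}z_j=(|S|-1)Y+\text{const}$, so
\[
z_i=\frac1{|S|-1}\sum_{j\in S}z_j+\text{const},
\]
which is capped at $t$. This proves the claim, and Lemma~\ref{cap} gives (a).

By Lemma~\ref{best}, it now follows that $T_i=T_i^y$ almost everywhere, and (\ref{induced}) gives (b). This completes the proof of necessity.

For sufficiency, let $y$ be a hazard path, and let $T_i=T_i^y$ almost everywhere. By (\ref{induced}), (b) and right-continuity at $0$, the cumulative hazards of this profile are $y$. So $T_i^y(v)$ minimizes $L_i(\cdot|v)$ by Lemma~\ref{best}(ii). Since $y$ is continuous, $\theta_i(t)=0$ for $t>0$. If $\theta_i(0)>0$, then $y_j(0)>0$ for some $j\neq i$, so $y_i(0)=0$ by (c), and almost no type of player $i$ stops at $0$. By Lemma~\ref{best}(i), the profile is an equilibrium.
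\end{proof}

\subsection{Proof of Lemma~\texorpdfstring{\ref{one path}}{2}}\label{proof one path}

\begin{proof}[Proof of uniqueness]
On any hazard path, $0\leq y_i\leq b_i$. Each $z_i$ is thus bounded, nondecreasing and concave, so $z_i'(t)\to0$, and (b) gives $y_i(t)\to b_i$ as $t\to\infty$. By (c), $Y(0)<\sum_ib_i$. Finally, $y$ is absolutely continuous on compact intervals, because $z$ is.

Take two hazard paths $y$ and $\tilde y$, labeled so that $\tilde Y(0)\leq Y(0)$. By the intermediate value theorem, $\tilde Y(\tau)=Y(0)$ for some $\tau\geq0$. Let $\delta(t):=y(t)-\tilde y(t+\tau)$, and define $q$ by (\ref{form}). Then
\[
q(0)=-\sum_i\delta_i(0)^2\leq0,\qquad\lim_{t\to\infty}q(t)=0 .
\]
Write $w_i:=z_i'(t)$ and $\tilde w_i:=\tilde z_i'(t+\tau)$. By (b), for $t>0$,
\[
q'(t)=2\sum_i\delta_i(t)\sum_{j\neq i}\delta_j'(t)=2\sum_i\big(g_i(w_i)-g_i(\tilde w_i)\big)(w_i-\tilde w_i).
\]
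Every term is nonpositive, as $g_i$ is nonincreasing. So $q$ is nonincreasing, and it must vanish identically. Every term is therefore zero, which implies $\delta_i(t)=g_i(w_i)-g_i(\tilde w_i)=0$. By continuity, $y(t)=\tilde y(t+\tau)$ for all $t\geq0$.

By (c) for $y$, some $\tilde z_i$ now vanishes at $\tau$, and hence on $[0,\tau]$. If $\tau>0$, then (a) makes $\tilde z_i$ vanish everywhere, although it tends to $\sum_{j\neq i}b_j>0$. So $\tau=0$ and $y=\tilde y$.
\end{proof}

\begin{proof}[Proof of existence]
\emph{Step 1 (an approximate system).} Take $\varepsilon>0$ so small that $g_i(\varepsilon)>\varepsilon^2$ for every $i$. The map $w\mapsto g_i(w)-\varepsilon w$ is a decreasing bijection of $\mathbb R$ whose inverse is Lipschitz with constant $1/\varepsilon$. So the equations
\[
y_i=g_i(w_i)-\varepsilon w_i,\qquad h=\frac1{N-1}\sum_jw_j,\qquad y_i'=h-w_i
\]
form a globally Lipschitz system of differential equations for $y\in\mathbb R^N$. Solve it on $(-\infty,0]$ from the terminal point at which $w_i(0)=\varepsilon$ for all $i$. Summing gives $Y'=h$, and therefore $z_i'=w_i$.

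Every $y_i'$ is positive. Indeed, $y_i'(0)=\varepsilon/(N-1)$. Suppose that $t_0<0$ is the last time at which some $y_i'$ vanishes. On $[t_0,0]$, all $y_j$ rise, so all $w_j$ and $h$ fall. On this interval, then,
\[
0\leq y_i'(t)=y_i'(t)-y_i'(t_0)\leq w_i(t_0)-w_i(t)\leq\frac1\varepsilon\int_{t_0}^ty_i'(s)\,ds .
\]
Gronwall's inequality gives $y_i'(0)=0$, a contradiction. It follows that each $w_i$ is decreasing and that $\varepsilon\leq w_i\leq h$.

\emph{Step 2 (the starting time).} Since $z_i(0)>0$ and $z_i'\geq\varepsilon$ for all $i$, there is a time $a<0$ with $\min_iz_i(a)=0$. At least two players $j\neq k$ have $y_j(a)\geq0$ and $y_k(a)\geq0$, since otherwise some $z_i(a)$ would be negative. For them, $w_j(a),w_k(a)\leq\overline W$, because $g_j$ and $g_k$ vanish above $\overline W$. Now $y_j'+y_k'\leq Y'$ reads $2h-w_j-w_k\leq h$. Hence, for every $i$,
\[
w_i(a)\leq h(a)\leq w_j(a)+w_k(a)\leq2\overline W .
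\]

\emph{Step 3 (the limit).} For $t\geq0$, let $y^\varepsilon(t)$, $z^\varepsilon(t)$ and $w^\varepsilon(t)$ be the values of $y$, $z$ and $w$ at time $\min\{a+t,0\}$. Each $w_i^\varepsilon$ is nonincreasing with values in $[0,2\overline W]$, and
\[
\big|y_i^\varepsilon-g_i(w_i^\varepsilon)\big|\leq2\overline W\varepsilon,\qquad
\Big|z_i^\varepsilon(t)-z_i^\varepsilon(0)-\int_0^tw_i^\varepsilon\Big|\leq\varepsilon t,\qquad
\min_iz_i^\varepsilon(0)=0 .
\]
By Helly's theorem, a uniformly bounded sequence of monotone functions has a pointwise convergent subsequence. So, along some sequence $\varepsilon\to0$, every $w_i^\varepsilon$ converges pointwise on $[0,\infty)$ to a nonincreasing function $w_i^*\geq0$. Then $y_i^\varepsilon\to y_i^*:=g_i(w_i^*)\geq0$, and by bounded convergence,
\[
z_i^*(t)=z_i^*(0)+\int_0^tw_i^*,\qquad\min_iz_i^*(0)=0 .
\]
Thus $z^*$ is continuous, hence so is $y^*$, and (a) and (c) hold. The right derivative of $z_i^*$ at $t$ is $\lim_{s\downarrow t}w_i^*(s)$. Letting $s\downarrow t$ in $y_i^*(s)=g_i(w_i^*(s))$ therefore gives (b). So $y^*$ is a hazard path.
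\end{proof}

\subsection{Proof of Corollary~\texorpdfstring{\ref{stages}}{1}}\label{proof stages}

\begin{proof}
Each $y_i$ is continuous and nondecreasing and tends to $b_i$. Condition (b) reads $W_i(\Phi_i)=\min\{z_i',W_i(\overline v_i)\}$, which gives the stopping rule in (i). It also gives $z_i'=W_i(\Phi_i)$ after $d_i$. Let $h:=Y'$. At every $t>0$ other than an activation time, we thus have the first equation below, and summing it over $A(t)$ gives the second:
\begin{equation}\label{active}
y_i'=h-W_i(\Phi_i)\quad\text{for }i\in A(t),\qquad(M(t)-1)h=\sum_{j\in A(t)}W_j(\Phi_j).
\end{equation}
Where $M(t)\geq2$, these right derivatives are continuous near $t$, so they are two-sided.

Next, $z_i'(t)>0$ for all $i$ and $t>0$. Otherwise $z_i$ is constant from $t$ on, so $y_j(t)=b_j$ for $j\neq i$, and $y_i(t)=g_i(0)=b_i$. The first time at which $y=b$ is positive by (c), and all players are active near it. There, (\ref{active}) is a Lipschitz system in $y$, because the densities are bounded away from zero, and $b$ is a rest point of it. A solution cannot reach a rest point from elsewhere in finite time, a contradiction.

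Hence $\Phi_i>c_i$, and $z_i(t)>0$ for all $i$ and $t>0$. So at least two players have $d_i=0$, and the rest of (ii) follows from (c) and continuity. Since $M(t)\geq2$ and $y_i=-\ln F_i(\Phi_i)$, (\ref{active}) gives (iii).

Finally, suppose that $y_i$ is constant on an open interval after $d_i$. Then $h=W_i(\Phi_i)$ is a positive constant there. Since $(N-1)h=\sum_jz_j'$ is a sum of nonincreasing functions, every $z_j'$ is constant there. By (b), so is every $y_j$, and $h=0$, a contradiction. This completes the proof of (i).
\end{proof}

\end{document}
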